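# A Brownian three-sphere: folding the torus, and the scaling limit of helical triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lionni and Marckert asked for an analogue of the Brownian map in higher dimensions. In dimension three, it should have topological dimension 3 and Hausdorff dimension 8, and it should be the limit of uniform elements of a natural set of triangulated spheres. We construct such a space. The triangulations are the gluings of identical tetrahedral helices that produce the 3-sphere; the 600-cell is one of them. A uniform such triangulation with $N$ tetrahedra, rescaled by $N^{-1/8}$, converges in the Gromov–Hausdorff–Prokhorov sense. The limit is almost surely homeomorphic to the 3-sphere, has Hausdorff dimension 8, and is nowhere a product of length spaces. It is obtained by folding a torus along the two trees that encode the Brownian map.

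## 1. Introduction

### 1.1 The main objects and results

Can random triangulations of the 3-sphere converge to a fractal 3-sphere, as planar triangulations converge to the Brownian map [LG13, Mi]? Lionni and Marckert [LM] list three features that such a limit should have.

- Its topological dimension should be three.
- Its distances should scale in a new way. They expect $N^{1/8}$, and Hausdorff dimension 8, after the values 2 and 4 of the continuum random tree and the Brownian map.
- It should come from triangulations chosen by a natural rule, such as the uniform law on a set of spheres.

They propose a candidate, the third random feuilletage, for which they leave these points open. We present a different space that has all three features.

For $L\ge3$, the **ring** of length $L$ is the simplicial complex with vertex set $\mathbb Z/3L\mathbb Z$ and tetrahedra $\{i,i+1,i+2,i+3\}$. It is a Boerdijk–Coxeter helix closed into a solid torus. The residue classes modulo 3 span three cycles, the **strands**. These cut the boundary into three annuli, the **walls**.

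Take finitely many copies of one oriented ring. Glue their walls in pairs by orientation-reversing simplicial isomorphisms, so that no two points of the same strand become identified. If the result is homeomorphic to $\mathbb S^3$, we call it a **helical sphere**. We root it by distinguishing one ring together with its numbering, and we consider it up to isomorphisms that respect the rings and the root.

A helical sphere is **simple** if its rings are embedded and any two of them meet in a wall, in a strand, or not at all. It is then a simplicial complex. For instance, the 600-cell is made of 20 rings of length 10.

Neither the length nor the number of the rings is prescribed. The topology forces $2n$ rings of length $n$ for some $n$, hence $N=6n^2$ tetrahedra (Proposition 3.1).

**Theorem 1.** *Let $M_N$ be uniform among the rooted helical spheres with $N=6n^2$ tetrahedra. Equip its vertex set with the graph distance and the uniform probability measure. There is a random compact metric measure space $\mathbf H$ such that*
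$$\Big(V(M_N),\ (54/N)^{1/8}\,d_{\rm gr},\ {\rm unif}\Big)\xrightarrow[n\to\infty]{(d)}(\mathbf H,\hat d,\hat\mu)$$
*for the Gromov–Hausdorff–Prokhorov (GHP) topology. Uniform simple helical spheres have the same limit, with $54$ replaced by $27/8$.*

**Theorem 2.** *Almost surely:*

1. *$\mathbf H$ is a geodesic space homeomorphic to $\mathbb S^3$.*
2. *Every non-empty open subset of $\mathbf H$ has Hausdorff dimension 8, and $\hat\mu(B(\xi,r))=r^{8+o(1)}$ as $r\to0$ for $\hat\mu$-almost every $\xi$.*
3. *$\mathbf H$ contains no bi-Lipschitz image of a square. In particular, no open subset is bi-Lipschitz to a product of two non-trivial length spaces.*

### 1.2 Folding a torus to get a 3-sphere

Write $\mathbb T=\mathbb R/\mathbb Z$. The Brownian map $\mathbf S$ is the circle $\mathbb T$ folded by two non-crossing relations $\sim_1$ and $\sim_2$, which encode two trees $\mathbf t^{(1)}$ and $\mathbf t^{(2)}$ (Section 2.1). The feuilletage of [LM] folds the same circle by a third tree. We keep the two trees and fold a torus instead.

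**Theorem 3.** *Almost surely, there is a continuous surjection $\Pi:\mathbb T^2\to\mathbf H$ that maps Lebesgue measure to $\hat\mu$, and such that $\Pi(u,v)=\Pi(u',v')$ if and only if*
$$\big[\,v=v'\ \text{ and }\ u+v\sim_1u'+v'\,\big]\quad\text{or}\quad\big[\,u=u'\ \text{ and }\ u+v\sim_2u'+v'\,\big].$$
*The map $\Pi$ is Hölder continuous with every exponent below $1/4$.*

So each horizontal circle is folded into a copy of $\mathbf t^{(1)}$, and each vertical circle into a copy of $\mathbf t^{(2)}$. This mirrors the splitting of $\mathbb S^3$ into two solid tori.

The map $(u,v)\mapsto u+v$ induces a Hopf fibration $\mathbf H\to\mathbf S$. One moves in $\mathbf H$ by lifting paths of $\mathbf S$, and the lift of a loop enclosing area $a$ advances by $a$ along the fibre. A loop of length $r$ typically encloses area $r^4$, which explains the dimension $4+4$.

Two things could defeat this picture. First, random maps have short cycles that enclose very large areas, and winding many times around them could collapse the fibres. We exclude this with an isoperimetric inequality of exponent larger than 1. Second, compactness requires short closed walks enclosing any prescribed small number of faces. We construct them by repeatedly cutting discs.

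### 1.3 Contents

Section 2 defines $\mathbf H$. Section 3 describes helical spheres and states the estimates on planar triangulations that we need. Section 4 states a deterministic convergence theorem. The proofs are gathered in Section 5.

### 1.4 Earlier work and comments on the approach

Non-planar gluings of trees have been studied numerically in [BC, CT], and growth exponents for self-similar quotients of the line are studied in [BH]. Budd and Lionni [BL] build triangulated 3-spheres from trees. Ding, Gwynne and Zhuang [DGZ] obtain random metrics on $\mathbb R^d$ as subsequential limits built from log-correlated fields. We know of no earlier uniform model of triangulated 3-spheres that has been proved to converge to a fractal 3-sphere.

Several ingredients are classical. Our distance transposes the sub-Riemannian distance of the round Hopf fibration [Mo] to the Brownian map. The discrete Hopf fibration of the 600-cell, and its modifications along fibres, appear in work of Sadoc and Mosseri [SM, Sa]. The computation of the Euler number in Section 5.1 is an instance of the local formulas of [MS]. We cut discs by the method of Lipton and Tarjan [LT].

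The isoperimetric exponent $4/3$ and its relation to hull volumes are due to Lehéricy [Le], for quadrangulations and up to a factor $n^{o(1)}$. We need a version for triangulations that is local and has no such factor.

### 1.5 Physical interpretation and limitations

Helical spheres model a circle-symmetric sector of three-dimensional geometry, in the manner of Kaluza and Klein. There are only $e^{O(\sqrt N)}$ of them with $N$ tetrahedra. The space $\mathbf H$ is a function of the Brownian map and has a circle of isometries. Our results do not concern the uniform law on all triangulated 3-spheres, the feuilletages themselves, or dimensions above three.

## 2. The continuous objects

**Notation.** Balls $B(x,r)$ are closed. The length of a path $\Gamma$ is $|\Gamma|$, and its reversal is $\bar\Gamma$. For $\theta\in\mathbb T$, $\|\theta\|$ is the distance to $0$.

### 2.1 The Brownian map

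For a continuous function $g$ on $\mathbb T$, let
$$D_g(s,t)=g(s)+g(t)-2\max\Big(\min_{[s,t]}g,\ \min_{[t,s]}g\Big),$$
where $[s,t]$ and $[t,s]$ are the two arcs between $s$ and $t$. Let $\mathbf e$ be a normalized Brownian excursion and $Z$ the label process of the Brownian snake driven by $\mathbf e$. Write $s\sim_1t$ if $D_{\mathbf e}(s,t)=0$, and $s\sim_2t$ if $D_Z(s,t)=0$. The quotients are the real trees $\mathbf t^{(1)}$ and $\mathbf t^{(2)}$, with projections $p_1$ and $p_2$.

We use the following almost sure properties of the Brownian map $(\mathbf S,d,\mu)$.

- **(B1)** $\mathbf S$ is a geodesic space homeomorphic to $\mathbb S^2$. There is a surjection $\mathbf p:\mathbb T\to\mathbf S$ that maps Lebesgue measure to $\mu$ and satisfies $d(\mathbf p(s),\mathbf p(t))\le D_Z(s,t)$. The process $Z$ is Hölder with every exponent below $1/4$ [LG07, LP].
- **(B2)** $\mathbf p(s)=\mathbf p(t)$ if and only if $s\sim_1t$ or $s\sim_2t$. No time has a non-trivial class for both relations [LG07, LP].
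- **(B3)** For each $\eta>0$ there is a finite $C$ such that $\mu(B(x,r))\le Cr^{4-\eta}$ for all $x$ and $r$ [LG10, Section 6].

### 2.2 The Hopf lift of a sphere

Call $(S,d,\mu)$ an **admissible sphere** if it is a geodesic space homeomorphic to $\mathbb S^2$, and $\mu$ is a probability measure of full support with $\mu(B(x,r))\le Cr^3$. Rectifiable paths are then $\mu$-null.

Orient $S$. A loop $\Gamma$ has a winding function $w_\Gamma:S\setminus\Gamma\to\mathbb Z$, the local degree of a 2-chain with boundary $\Gamma$. It is defined up to an additive integer and is additive in $\Gamma$. Suppose that $w_\Gamma$ is integrable for every rectifiable loop, and put
$$A(\Gamma)=\int w_\Gamma\,d\mu\ \in\mathbb T .$$

**Definition 2.1.** Fix $o\in S$. The **Hopf lift** $H(S)$ is the set of pairs $[\Gamma,\theta]$, where $\Gamma$ is a rectifiable path from $o$ and $\theta\in\mathbb T$, with the identification
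$$[\Gamma,\theta]=[\Gamma',\theta+A(\Gamma\bar\Gamma')]$$
whenever $\Gamma$ and $\Gamma'$ have the same endpoint.

For $\xi=[\Gamma,\theta]$, let $\pi(\xi)$ be this endpoint and let $\xi+\theta'=[\Gamma,\theta+\theta']$. The **transport** of $\xi$ along a rectifiable path $\Lambda$ starting at $\pi(\xi)$ is $\Lambda\cdot\xi=[\Gamma\Lambda,\theta]$. Set
$$\hat d(\xi,\xi')=\inf\{|\Lambda|:\ \Lambda\cdot\xi=\xi'\}.$$
Let $\hat\mu$ be the $\mathbb T$-invariant probability measure that projects to $\mu$. Finally, $\mathbf H=H(\mathbf S)$.

Up to isometry, the result depends neither on $o$ nor on the orientation. The integrability of $w_\Gamma$, and the fact that $\hat d$ is a finite distance, are part of what we prove.

## 3. The combinatorial objects

### 3.1 Helical spheres and planar triangulations

Planar triangulations may have loops and multiple edges. They are **simple** if they have neither. In a triangulation with $2n$ faces, each face has **area** $1/(2n)$. This defines a measure $\mu_n$ on the faces. We write $m_n$ for the uniform probability measure on the $n+2$ vertices. A closed walk $\gamma$ has a winding function $w_\gamma$ on the faces, and $A(\gamma)=\int w_\gamma\,d\mu_n\in\mathbb T$.

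**Proposition 3.1.** *Collapsing rings to faces, walls to edges and strands to vertices gives a bijection from rooted helical spheres to rooted planar triangulations with at least 6 faces. It matches the simple objects on both sides.*

*If $T$ has $2n$ faces, the helical sphere $\pi:M\to T$ above it has rings of length $n$. It carries a free action of $\mathbb T$. Each strand is an orbit, and its vertices are spaced by $1/n$. There is a transport $\xi\mapsto\gamma\cdot\xi$ between strands along the walks of $T$, commuting with the action, such that:*

*(a) $\gamma\cdot\xi=\xi+A(\gamma)$ when $\gamma$ is closed;*

*(b) the neighbours of a vertex $\xi$ are $\xi\pm\frac1n$ and $e\cdot\xi\pm\frac1{2n}$, where $e$ ranges over the oriented edges leaving $\pi(\xi)$.*

### 3.2 Estimates on planar triangulations

From now on, the edges of a triangulation with $2n$ faces, and those of the helical sphere above it, have length $\varepsilon_n=\kappa n^{-1/4}$ for a constant $\kappa$. We use one more known result.

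- **(B4)** Uniform rooted triangulations with $2n$ faces, equipped with $m_n$, converge in law to $\mathbf S$ for the GHP topology when $\kappa=3^{1/4}$ ([LG13], [CL, Theorem 6]). So do uniform simple triangulations when $\kappa=(3/4)^{1/4}$ [AA].

For a simple cycle $\gamma$, let $a(\gamma)$ be the area of its smaller side. In the next two statements, $T_n$ is a uniform rooted triangulation with $2n$ faces.

**Lemma 3.2.** *For each $\eta>0$ there is a tight sequence $(K_n)$ such that $m_n(B(x,r))\ge r^{4+\eta}/K_n$ for all vertices $x$ of $T_n$ and all $r\le1$.*

**Proposition 3.3.** *For each $p\in(1,4/3)$ there are random measures $\nu_n$ on $V(T_n)$, with tight total masses, such that for every simple cycle $\gamma$ and every vertex $x$ on it,*
$$a(\gamma)\le|\gamma|^p\ \nu_n\big(B(x,|\gamma|)\big)^{2/3}.$$

Call a triangulation **$K$-regular** if it satisfies the following two conditions.

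- **(I)** $a(\gamma)\le K|\gamma|^{5/4}$ for every simple cycle $\gamma$.
- **(V)** For every vertex $x$ and every $r\le1$, the faces incident to $B(x,r)$ have total area at least $r^{20}/K$.

**Proposition 3.4.** *Uniform triangulations and uniform simple triangulations with $2n$ faces are $K_n$-regular for a tight sequence $(K_n)$.*

## 4. Convergence of the lifts

**Theorem 4.1.** *Let $(T_n)$ be a deterministic sequence of $K$-regular triangulations, $T_n$ having $2n$ faces. Suppose that $(V(T_n),m_n)$ converges to an admissible sphere $S$ for the GHP topology. Then $H(S)$ is a well-defined geodesic space homeomorphic to $\mathbb S^3$. The helical spheres above $T_n$, with the uniform measure on their vertices, converge to $H(S)$ for the GHP topology.*

The index $n$ may be restricted to a subsequence.

## 5. Proofs

### 5.1 Proof of Proposition 3.1

Let $\Delta$ be a triangle with corners $v_0,v_1,v_2$. Place vertex $i$ of the ring at $(v_{i\bmod3},\,i/3)$. The tetrahedra then triangulate $\Delta\times\mathbb R/L\mathbb Z$. We call the second coordinate the height. Orient the ring by the cyclic order $v_0v_2v_1$ followed by the upward direction. The renumbering $i\mapsto-i$ reverses both factors, so it preserves this orientation.

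Call a segment across a wall *horizontal* if its height rises by $1/6$ in the direction $v_0\to v_2\to v_1\to v_0$. The horizontal segment from a vertex ends at the midpoint of the opposite strand edge. After a shear, a wall is therefore a flat cylinder tiled by isosceles triangles, and simplicial isomorphisms of walls are isometries of this cylinder. In particular, they preserve horizontal segments.

Let $M$ be a helical sphere. Gluing the triangles $\Delta$ as the walls are glued gives a closed surface $T$. Every closed walk in $T$ is the projection of a loop in $M$: cross the walls, then close up along a strand. So $T$ is simply connected. It is thus a planar triangulation, with $2n$ faces say, and the root ring orients and roots it.

Renumber the other rings so that every triangle $v_0v_2v_1$ is positive. A gluing reverses the orientations of both a wall and the side below it, so it preserves the upward direction. Vertical translations therefore define a circle action on $M$. It is free by the condition on strands, so $M\to T$ is a principal bundle [Gl].

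The horizontal segments extend to a piecewise smooth connection. By Stokes' formula, its curvature has integral $3\cdot\frac16=\frac12$ over each face. The Euler number of the bundle is thus $\pm n/L$. A principal circle bundle over $\mathbb S^2$ has total space $\mathbb S^3$ exactly when its Euler number is $\pm1$. Hence $L=n$.

Conversely, fix a rooted triangulation $T$ with $2n$ faces. Identify each strand with $\mathbb R/n\mathbb Z$, with its vertices at the integers. A gluing above $T$ amounts to giving the horizontal transport along each oriented edge. This is an antisymmetric function $\alpha$ with values in $(\frac12+\mathbb Z)/n\mathbb Z$ and with sum $\frac12$ around each face.

By moving the origins of the strands other than the root strand, we can prescribe $\alpha$ on a spanning tree. The remaining values are then determined one at a time, starting from the leaves of the dual tree, and they are half-integers. The equation at the last face holds because $2n\cdot\frac12=0$ modulo $n$. So there is exactly one rooted gluing above $T$, and it is a sphere by the computation of the Euler number.

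The triangulation $T$ is simple exactly when its faces are embedded and meet pairwise in an edge, in a vertex, or not at all. This is the definition of simplicity for $M$. Dividing heights by $n$ gives (a) and (b). ∎

### 5.2 Four lemmas for the convergence

In this subsection and the next, we assume the hypotheses of Theorem 4.1. Embed $S$ and all the $V(T_n)$ isometrically in one compact space, so that $V(T_n)\to S$ for the Hausdorff distance and $m_n\to\mu$ weakly. Regard each face as located at one of its vertices.

Convergence of walks means uniform convergence after a change of parameter. We use two standard facts.

- Walks of bounded length have a convergent subsequence, and length is lower semicontinuous.
- Every path $\Gamma$ in $S$ is a limit of walks $\gamma_n$, whose endpoints may be any vertices converging to those of $\Gamma$. If $\Gamma$ is rectifiable, one can arrange that $|\gamma_n|\to|\Gamma|$, by joining the points of finer and finer subdivisions with geodesics.

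**Lemma 5.1.** *We have $\mu_n\to\mu$ weakly.*

*Proof.* Let $X$ be a non-empty set of vertices, and let $U_j$ be the set of faces having a vertex within $j$ steps of $X$. The sets $U_j$ have pairwise disjoint sets of boundary edges. So for $J=\lceil n^{1/8}\rceil$, some $U_j$ with $j<J$ has $b\le3n/J$ boundary edges.

Cut $U_j$ out as a surface with boundary, with Euler characteristic $\chi$. It has $k\ge|X|$ inner vertices. Euler's formula gives $|U_j|=2k+b-2\chi\ge2|X|-b-4$. Hence the $J\varepsilon_n$-neighbourhood of $X$ has $\mu_n$-mass at least $m_n(X)-3/(2J)-2/n$. The Prokhorov distance between $m_n$ and $\mu_n$ therefore tends to 0. ∎

**Lemma 5.2.** *The $T_n$ can be oriented so that the following holds. If closed walks $\gamma_n$ converge to a loop $\Gamma$, there are integers $c_n$ such that, for each $\eta>0$ and all large $n$,*
$$w_{\gamma_n}(f)=w_\Gamma(y)+c_n$$
*whenever $y\in S$ is at distance at least $\eta$ from $\Gamma$ and the face $f$ is within $\eta/10$ of $y$.*

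*Proof.* Map each vertex to a nearest point of $S$, and each edge to a geodesic. Since $S$ is a compact manifold, small loops bound small singular discs, uniformly. So this map extends to a continuous map $\phi_n:T_n\to S$ that sends each face within $o(1)$ of its vertices.

For large $n$, the faces within $\eta/10$ of $y$ are joined by paths avoiding $\gamma_n$. Thus $w_{\gamma_n}$ takes a single value $w_n(y)$ on them. The chain $c=\sum_fw_{\gamma_n}(f)f$ has boundary $\gamma_n$, and $c-w_n(y)[T_n]$ is carried by faces whose images miss $y$. The local degree of $\phi_n(c)$ at $y$ is therefore $\deg(\phi_n)\,w_n(y)$.

For large $n$, the loop $\phi_n(\gamma_n)$ is homotopic to $\Gamma$ within distance $\eta/2$ of $\Gamma$. Hence $w_\Gamma-\deg(\phi_n)\,w_n$ is constant on the set of points $y$ considered. Apply this once to a Jordan curve, whose winding function takes two consecutive values. It shows that $\deg\phi_n=\pm1$ for large $n$. Orient $T_n$ so that the degree is $1$. ∎

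We adopt these orientations. Proposition 3.1(a) remains true if we reverse the circle action whenever we reverse the orientation.

**Lemma 5.3.** *For every rectifiable loop $\Gamma$, the function $w_\Gamma$ is integrable and*
$$\|A(\Gamma)\|\le K|\Gamma|^{5/4}.\tag{5.1}$$
*If closed walks $\gamma_n$ of bounded length converge to $\Gamma$, then $A(\gamma_n)\to A(\Gamma)$.*

*Proof.* As a 1-cycle, a closed walk $\gamma$ is a sum of simple cycles $\gamma^i$ with $\sum|\gamma^i|\le|\gamma|$. If $D^i$ is the smaller side of $\gamma^i$, we may take
$$w_\gamma=\sum_i\pm\mathbf 1_{D^i}.\tag{5.2}$$
By (I), we get $\|A(\gamma)\|\le K|\gamma|^{5/4}$ and $\|w_\gamma\|_{L^{5/4}(\mu_n)}\le K^{4/5}|\gamma|$.

Use these representatives for the $\gamma_n$. They are bounded in $L^{5/4}$, so the integers $c_n$ of Lemma 5.2 are bounded. Consider any subsequence on which $c_n$ is constant, and absorb this constant into $w_\Gamma$.

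By Lemmas 5.1 and 5.2, the integrals of $w_{\gamma_n}$ and $|w_{\gamma_n}|^{5/4}$ against a continuous function vanishing near $\Gamma$ converge to those of $w_\Gamma$ and $|w_\Gamma|^{5/4}$. Thus $w_\Gamma\in L^{5/4}(\mu)$. Since $\mu(\Gamma)=0$, Hölder's inequality shows that a small neighbourhood of $\Gamma$ contributes little to $\int w_{\gamma_n}d\mu_n$, uniformly in large $n$. So $A(\gamma_n)\to A(\Gamma)$. Choosing $|\gamma_n|\to|\Gamma|$ gives (5.1). ∎

**Lemma 5.4.** *For each $\eta>0$ there is $\delta>0$ with the following property. For all large $n$, every vertex $x$, and every $\theta\in\frac1{2n}\mathbb Z$ with $|\theta|\le\delta$, there is a closed walk $\gamma$ through $x$ with $|\gamma|\le\eta$ and $A(\gamma)=\theta$.*

*Proof.* A *disc* is one side of a simple cycle. By (V), every vertex of a disc of area $a<1/K$ is within $\rho(a)=(Ka)^{1/20}$ of its boundary.

*Step 1: cutting a disc.* Let $D$ be such a disc, with $F\ge2$ faces and $b$ boundary edges. Take a spanning forest of shortest paths to $\partial D$. The other inner edges are dual to a tree on the faces of $D$, with degrees at most 3.

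Give each face the weight $1/F$, plus $1/b$ for each of its sides on $\partial D$. The total weight is 2, so removing a suitable face from the tree leaves components of weight at most 1. Let $D'$ be the component with the most faces. It has at least $\lceil(F-1)/3\rceil\ge F/4$ faces, hence at most $3b/4$ sides on $\partial D$.

The set $D'$ is cut off by one edge, extended along the forest from both ends until the two paths meet or reach $\partial D$. This curve is either a chord of $D$ or a simple cycle. In the second case $D'$ is the inside of the cycle, because the outside contains all $b$ boundary sides. In both cases $D'$ is a disc, and
$$|\partial D'|\le\tfrac34|\partial D|+2\rho(a)+\varepsilon_n .$$

*Step 2: prescribing the area.* Iterating from a disc $D_0$ gives nested discs $D_j$ that end with a single face. Their areas satisfy $a_{j+1}\ge a_j/4$. Put $u_j=|\partial D_j|/a_j^{1/20}$. Since $\frac34\cdot4^{1/20}<0.9$ and $\varepsilon_n\le Ca_j^{1/20}$, we have $u_{j+1}\le0.9\,u_j+C$. So $u_j\le u_0+C'$, with constants that depend only on $K$ and $\kappa$.

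Let $0<\theta\le a_0$ be a multiple of $1/(2n)$. The first $a_j$ not exceeding $\theta$ is at least $\theta/4$. Subtract it and repeat. This writes $\theta$ as a finite sum of areas of nested discs, the $i$-th of which has area at most $(3/4)^{i-1}\theta$.

Run around their boundaries in turn, joining them by shortest paths that are retraced at the end. We obtain a closed walk through a vertex of $D_0$, with $A=\theta$ and with length at most $C(u_0+1)\theta^{1/20}$. Reversing the walk gives $-\theta$.

*Step 3: finding $D_0$.* Fix a small $r>0$ and a point $x\in S$. Approximate a Jordan curve in $B(x,r)$ by a geodesic polygon, and split the polygon into geodesic triangles with apex $x$. One of these triangles has different winding numbers at two points $y$ and $z$.

Approximate this triangle by closed walks of length at most $4r$. By Lemma 5.2 and (5.2), each of them contains a simple cycle that separates the faces near $y$ from those near $z$. Its smaller side $D_0$ has area at least some $\alpha>0$ independent of $n$, and at most $K(4r)^{5/4}$.

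Do this for each point of a finite $r$-net of $S$. Every vertex of $T_n$ is then within $O(r)+\rho(K(4r)^{5/4})$ of all the vertices of one such disc. Choose $r$ small, and then choose $\delta$ small in Step 2. ∎

### 5.3 Proof of Theorem 4.1

Write $H=H(S)$, and let $M^n$ be the helical sphere above $T_n$, with rescaled distance $d_n$.

**The space $H$.** By Lemma 5.3, $H$ is well defined. We have $\hat d(\xi,\xi')\ge d(\pi\xi,\pi\xi')$, and (5.1) gives
$$\|\theta\|\le K\,\hat d(\xi,\xi+\theta)^{5/4}.\tag{5.3}$$
So $\hat d$ separates points. Passing to the limit in Lemma 5.4 shows that $\hat d(\xi,\xi+\theta)\to0$ as $\theta\to0$, uniformly in $\xi$. Transport along a geodesic shows that $\xi'$ is within $d(\pi\xi,\pi\xi')$ of the fibre of $\xi$.

It follows that $\hat d$ is finite and that $H$ is compact. Moreover, $\mathbb T$ acts continuously and freely by isometries, with quotient $S$. Transport along $\Lambda$ traces a path of length $|\Lambda|$, so $H$ is a length space, hence geodesic. By [Gl], $H\to S$ is a principal circle bundle.

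**Convergence.** Fix vertices $\hat o_n$ of $M^n$ whose projections converge to $o$. Say that vertices $\xi_n$ *tend to* $[\Gamma,\theta]$ if $\xi_n=\gamma_n\cdot\hat o_n+\theta_n$, where the walks $\gamma_n$ have bounded length and converge to $\Gamma$, and $\theta_n\to\theta$. Every point of $H$ is such a limit, and every sequence of vertices has a subsequence with such a limit. We claim that
$$\xi_n\to\xi,\quad\xi_n'\to\xi'\qquad\Longrightarrow\qquad d_n(\xi_n,\xi_n')\to\hat d(\xi,\xi').\tag{5.4}$$

Let $\lambda_n$ be walks of bounded length from $\pi\xi_n$ to $\pi\xi_n'$ that converge to $\Lambda$. Applying Lemma 5.3 to $\gamma_n\lambda_n\bar\gamma_n'$ gives
$$\lambda_n\cdot\xi_n-\xi_n'\ \longrightarrow\ \Lambda\cdot\xi-\xi'\quad\text{in }\mathbb T.\tag{5.5}$$
By Proposition 3.1(b), a path of bounded length in $M^n$ ends within $O(n^{-3/4})$, measured in $\mathbb T$, of the transport of its starting point along its projection.

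For the lower bound in (5.4), take geodesics from $\xi_n$ to $\xi_n'$ along a subsequence where their lengths are bounded. By (5.5), any limit $\Lambda$ of their projections satisfies $\Lambda\cdot\xi=\xi'$. Thus $\liminf d_n(\xi_n,\xi_n')\ge\hat d(\xi,\xi')$.

For the upper bound, let $\Lambda\cdot\xi=\xi'$, and choose $\lambda_n\to\Lambda$ with $|\lambda_n|\to|\Lambda|$. Lift $\lambda_n$ to a path of the same length starting at $\xi_n$. By (5.5), it ends at a vertex $\xi_n'-\tau_n$, where $\tau_n\in\frac1n\mathbb Z$ and $\tau_n\to0$.

Lemma 5.4 provides a closed walk through $\pi\xi_n'$ of length $o(1)$ with $A=\tau_n$. It has an even number of steps, since transport along an edge exchanges the vertices and the edge midpoints of the strands. Lift it using the signs $\pm\frac1{2n}$ alternately. The lift goes from $\xi_n'-\tau_n$ exactly to $\xi_n'$. This proves (5.4).

Now approximate the points of a finite $\eta$-net of $H$ by vertices. By (5.4) and the existence of convergent subsequences, these vertices form a $2\eta$-net of $V(M^n)$ for large $n$, and their mutual distances converge. This is Gromov–Hausdorff convergence.

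In the resulting common embedding, our notion of convergence is metric convergence. So the projections and the rotations converge as well. The uniform measure on $V(M^n)$ is invariant under $\frac1n\mathbb Z$ and projects to $m_n$. Each of its weak limits is therefore $\mathbb T$-invariant and projects to $\mu$, so it equals $\hat\mu$.

**Topology.** The space $H$ is a compact manifold. As in Lemma 5.2, there are continuous maps from the 2-skeleton of $M^n$ to $H$ that move points by $o(1)$. Any loop in $H$ is uniformly close to the image of a closed walk for large $n$, hence homotopic to it. That walk is contractible in the 2-skeleton, because $M^n\cong\mathbb S^3$. So $H$ is a simply connected circle bundle over $\mathbb S^2$, and $H\cong\mathbb S^3$. ∎

### 5.4 Proof of Lemma 3.2

Mark a uniform vertex $v_*$. At least $n+1$ of the $6n$ oriented edges lead strictly away from $v_*$. By invariance under re-rooting, we may condition the root to be such an edge, at the cost of a factor 6 in probabilities.

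The bijection of [BDG], in the form of [LG13, Section 8], then encodes the map by a uniform labelled plane tree of the following kind. (We suppress the vertices that stand for faces.)

- The root is white, and there are $n+1$ white vertices.
- A white vertex has any number of grey children. A grey vertex has either one white child or two grey children.
- Labels change by $\pm\frac12$ along white–grey edges and are constant along grey–grey edges.

The white vertices are the vertices of the map other than $v_*$. Each white corner is joined to the next white corner with a smaller label, or to $v_*$. So two white corners are at graph distance at most $2\omega+2$, where $\omega$ is the oscillation of the labels of the white corners between them.

The white vertices, with their genealogy, form a simply generated tree with weight function $(1-8z)^{-1/2}$. Its critical point $1/12$ is smaller than $1/8$. It is thus a conditioned critical Galton–Watson tree whose offspring law has exponential moments. By [JM, Lemma 1], its normalized contour function has a tight Hölder norm for every exponent below $1/2$.

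Given the tree, the label increments are independent and symmetric. The labels of two white vertices at distance $k$ in the white tree differ by a sum of at most $2k$ such increments. By Kolmogorov's criterion, the labels along this contour, normalized by $n^{1/4}$, have a tight Hölder norm for the exponent $1/(4+\eta)$.

Each step of this contour either arrives at a vertex for the first time or leaves one for the last time. First and last visits are corners of the original tree, and they occur in the same order. Consider an interval of $k\le n$ steps that has the first visit of $x$ as an endpoint. It provides at least $k/2$ vertices within distance $C_n(k/n)^{1/(4+\eta)}+2\varepsilon_n$ of $x$, with $(C_n)$ tight. For $x=v_*$, use a neighbour. Choosing $k$ of order $nr^{4+\eta}$ gives the result. When this quantity is bounded, the vertex $x$ alone suffices. ∎

### 5.5 Proof of Proposition 3.3

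For a vertex $y$ and an integer $k\ge1$, remove all closed faces that have a vertex fewer than $k$ steps from $y$. Call the remaining connected components *holes*. Let $U_k(y)$ be the number of vertices outside the hole that contains the most vertices.

**Step 1: a moment bound.** We show that, for $q<3/2$,
$$\mathbb E\int U_k(y)^q\,\mathbf 1_{\{U_k(y)\le n/2\}}\,m_n(dy)\le C_q\,k^{4q}.\tag{5.6}$$

Let $V_k$ be the number of vertices in the hull of radius $k$ of the uniform infinite planar triangulation. Ménard's formula [Me, Theorem 1] can be written
$$\mathbb E\big[G(x)^{V_k}\big]=G\big((k+1)x\big),\qquad G(x)=\frac{3^{3/2}\cosh x}{(\cosh^2x+2)^{3/2}},\qquad x\ge0.$$
We have $-\log G(x)=x^4/6+O(x^6)$. Hence, uniformly for $\lambda k^4\le2$,
$$\mathbb E\,e^{-\lambda V_k}=1-(k+1)^4\lambda+O\big((\lambda k^4)^{3/2}\big).$$
In $\mathbb E(1-e^{-\lambda V_k})^2$ the constant and linear terms cancel. Taking $\lambda=1/v$ gives $\mathbb P(V_k\ge v)\le C(k^4/v)^{3/2}$.

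Let $t_{m,b}$ be the number of triangulations of the $b$-gon with $m$ inner vertices. By [CL, Section 2.1],
$$t_{m,b}\sim C(b)(12\sqrt3)^mm^{-5/2}\quad\text{as }m\to\infty,$$
and $t_{m,b}$ is at most a universal constant times the right side for all $m,b\ge1$.

View $T_n$ as a triangulation of the 1-gon, as in [CL]. A given hull around the root, with $u\le n/2$ vertices and perimeter $b$, has probability $t_{n+2-u,b}/t_{n+1,1}$. This is at most a constant times $(12\sqrt3)^{1-u}C(b)/C(1)$, which is its probability in the infinite triangulation. Finally, the law of a uniform vertex is at most 6 times the law of the root vertex. This proves (5.6).

**Step 2: small radii leave a large hole.** There are random $r_n\in(0,1]$, with $1/r_n$ tight, such that $U_k(y)\le n/2$ for all $y$ whenever $k\varepsilon_n\le r_n$.

To see this, realize (B4) almost surely. Let $y_n\to y$ and $k_n\varepsilon_n\to0$ along a subsequence. Since $\mathbf S$ is a sphere and $\mu$ has no atoms, some compact connected subset of $\mathbf S\setminus\{y\}$ has mass above $3/4$. For large $n$, the vertices in a small fixed neighbourhood of this set are joined by paths that stay away from $y_n$. They lie in one hole, so $U_{k_n}(y_n)\le n/2$.

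**Step 3: conclusion.** Write $p=\frac43-4\eta$ and $q=\frac32-\eta$. Summing over the powers of two $k$ with $k\varepsilon_n\le1$, set
$$W(y)=\sum_k(k\varepsilon_n)^\eta\Big(\frac{U_k(y)}{k^4}\Big)^q\,\mathbf 1_{\{U_k(y)\le n/2\}}.$$
By (5.6), $\mathbb E\int W\,dm_n$ is bounded.

Let $\gamma$ be a simple cycle through $x$, with $j$ edges and length $\ell=j\varepsilon_n\le r_n/4$. Let $k$ be the power of two in $(2j,4j]$. For $y\in B(x,\ell)$, every vertex of $\gamma$ is fewer than $k$ steps from $y$. Each hole therefore lies on one side of $\gamma$.

A closed side with $F$ faces has at least $F/2$ vertices, so $U_k(y)\ge n\,a(\gamma)$. Thus $W\ge c\,\ell^\eta(a(\gamma)/\ell^4)^q$ on $B(x,\ell)$. By Lemma 3.2,
$$a(\gamma)^{3/2}\le a(\gamma)^q\le CK_n\,\ell^{2-6\eta}\int_{B(x,\ell)}W\,dm_n .$$
This is the required inequality for $\nu_n=C_n(W+1)\,m_n$, with $(C_n)$ tight. By Lemma 3.2 again, enlarging $C_n$ by a tight factor also covers the cycles with $\ell>r_n/4$. ∎

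### 5.6 Proof of Proposition 3.4

For general triangulations, the statement follows from Lemma 3.2 and Proposition 3.3. We transfer it to simple ones. Let $s_m$ and $t_m$ count the rooted simple and general triangulations with $2m$ faces. Then $s_m\sim c\,(256/27)^mm^{-5/2}$ [Tu] and $t_m\sim c'(12\sqrt3)^mm^{-5/2}$.

**Step 1: a random size.** Choose $m$ uniformly in $[n-n^{2/3},n]$, and let $T$ be a uniform simple triangulation with $2m$ faces. We show that $T$ is regular with a tight constant.

Replace each edge $e$ by an independent Boltzmann triangulation of the 2-gon. One with $k_e$ inner vertices has probability $(12\sqrt3)^{-k_e}/z$, where $z=3\sqrt3/4$ [CL, Section 2.1]. The result $\tilde T$ has $2\tilde m$ faces, with $\tilde m=m+\sum k_e$. Since $\mathbb P(k_e=k)\sim ck^{-5/2}$, the stable limit theorem shows that $(\tilde m-c_0n)/n^{2/3}$ is tight for some constant $c_0$.

The map $T$ and the inserted pieces can be read from $\tilde T$, starting at the root face. Indeed, the piece behind a side $uv$ extends to the last edge joining $u$ and $v$. As $12\sqrt3/z^3=256/27$, each triangulation with $2\tilde m$ faces is produced with probability at most
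$$Cn^{-2/3}\,s_m^{-1}z^{-3m}(12\sqrt3)^{m-\tilde m}\le C'n^{-2/3}/t_{\tilde m}.$$
Summing over $\tilde m$ in a window of order $n^{2/3}$, we see that $\tilde T$ satisfies (I) and Lemma 3.2 with tight constants.

A simple cycle of $T$ gives a simple cycle of $\tilde T$ with as many edges, and with at least as many faces on each side. So $T$ satisfies (I).

Suppose that $b$ edges of $T$ are incident to the ball $B(x,r)$ of $T$. The ball of $\tilde T$ with the same number of steps lies in the corresponding pieces. By Hölder's inequality, it has at most
$$b^{1/4}\Big(\sum_e(k_e+2)^{4/3}\Big)^{3/4}\le C_n\,b^{1/4}n^{3/4}$$
vertices, with $(C_n)$ tight. By Lemma 3.2 with $\eta=1$, it has at least $r^5n/K_n$ vertices. So $b\ge r^{20}n/K_n'$ with $(K_n')$ tight, which gives (V).

**Step 2: a fixed size.** Take a uniform simple triangulation with $2n$ faces, and fix $\delta\in(0,\frac12)$. A *pocket* is the side of a 3-cycle that does not contain the root face, provided its number $j$ of inner vertices lies in $[\delta n^{2/3},n^{2/3}]$. The expected number of pockets of size $j$ is
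$$(2n-2j-1)\,\frac{s_{n-j}\,s_{j+1}}{s_n}\sim c\,nj^{-5/2}.$$
In this count, all simple triangulations with $2(n-j)$ faces arise equally often when the pocket is emptied. So by Step 1, for fixed $\delta$, the probability that emptying some pocket gives a map that is not $K$-regular tends to 0 as $K\to\infty$, uniformly in large $n$.

The total number $X$ of pockets has mean of order $\delta^{-3/2}$. Two pockets are either nested or have disjoint interiors. The same count gives $(1+o(1))(\mathbb EX)^2$ for the expected number of ordered disjoint pairs. It gives $O(\mathbb EX)$ for nested pairs, because an intermediate region with $i$ additional vertices and a marked face contributes a factor $O(i^{-3/2})$. By Chebyshev's and Markov's inequalities, two disjoint pockets exist with probability $1-O(\delta^{3/2})-o(1)$.

Suppose that emptying either of these two pockets gives a $K$-regular map. Every vertex survives in one of the two maps, and emptying a pocket does not change the distances between surviving vertices. This gives (V).

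For (I), fix one of the pockets. A simple cycle inside it encloses area $O(n^{-1/3})$. Any other simple cycle can be rerouted along the boundary of the pocket. This does not lengthen it, and it changes the areas of its sides by $O(n^{-1/3})$. This error is $O(|\gamma|^{5/4})$, since $|\gamma|\ge\varepsilon_n$. ∎

### 5.7 Proof of Theorem 1 and of Theorem 2(1)

By Proposition 3.1, a uniform helical sphere lies above a uniform triangulation, and likewise in the simple case. With $N=6n^2$, we have $(3/n)^{1/4}=(54/N)^{1/8}$ and $(3/(4n))^{1/4}=(27/(8N))^{1/8}$.

Use (B4), Proposition 3.4 and Skorokhod's representation theorem. Every subsequence has a further subsequence that can be coupled so that, almost surely, $T_n\to\mathbf S$ and the regularity constants stay bounded. The sphere $\mathbf S$ is admissible by (B1) and (B3). So Theorem 4.1 gives almost sure convergence to $H(\mathbf S)$, and it identifies the topology.

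Any two such couplings can be made conditionally independent given $\mathbf S$, and their limits then coincide. Thus $H(\mathbf S)$ is a measurable function of $\mathbf S$, and the limit law does not depend on the subsequence. ∎

### 5.8 Proof of Theorem 3

By (B1), $\mathbf p$ induces a 1-Lipschitz map $\mathbf t^{(2)}\to\mathbf S$. Let $\Gamma_{s,t}$ be the image of the arc from $p_2(s)$ to $p_2(t)$. Take $o=\mathbf p(0)$ and $\sigma(s)=[\Gamma_{0,s},0]$. Since $\mathbf t^{(2)}$ is a tree, $\sigma(t)=\Gamma_{s,t}\cdot\sigma(s)$. Therefore
$$\hat d(\sigma(s),\sigma(t))\le D_Z(s,t).\tag{5.7}$$

**The identifications.** We show that, for one of the two orientations of $\mathbf S$,
$$s\sim_1t\quad\Longrightarrow\quad\sigma(t)=\sigma(s)+(t-s).\tag{5.8}$$
Let $s\ne t$ with $s\sim_1t$, and put $I=[s,t]$, $I'=[t,s]$ and $\Gamma=\Gamma_{s,t}$.

By (B2), $p_2(s)\ne p_2(t)$, and the interior points of the arc joining them are identified with no other point of $\mathbf t^{(2)}$. So $\Gamma$ is a Jordan curve. In a tree coded by a function on the circle, the images of two complementary arcs meet exactly along the segment joining the images of their endpoints. By (B2) again, $\mathbf p(I)\cap\mathbf p(I')=\Gamma$. As $\Gamma$ is $\mu$-null, $\mu(\mathbf p(I))$ is the length of $I$.

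Trees are contractible. Hence the loop $p_1|_I$ bounds a 2-chain in $p_1(I)$. Likewise $p_2|_I$, closed up by the arc from $p_2(t)$ to $p_2(s)$, bounds a 2-chain in $p_2(I)$. The difference of their images is a chain $c_I$ in $\mathbf p(I)$ with boundary $\Gamma$. Define $c_{I'}$ in the same way.

The cycle $c_I+c_{I'}$ is the difference between a filling of the loop $\mathbf p$ through $\mathbf t^{(1)}$ and a filling through $\mathbf t^{(2)}$. Its degree $k$ is therefore independent of $s$ and $t$. Off $\Gamma$, the local degree of $c_I$ is $k\mathbf 1_{\mathbf p(I)}$. Since $\Gamma$ is a Jordan curve, $k=\pm1$. With the orientation that makes $k=1$, we get $A(\Gamma)=t-s$, which is (5.8).

Now define
$$\Pi(u,v)=\sigma(u+v)-u .$$
This map is continuous and onto. By (B2), (5.7) and (5.8), its identifications are the stated ones. The image of Lebesgue measure is $\mathbb T$-invariant and projects to $\mu$, so it is $\hat\mu$.

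**Hölder continuity.** Fix $\eta>0$. Almost surely, for all small $\theta$, every interval of length $\theta^{1-\eta}$ contains times $s\sim_1t$ with $\theta/6\le t-s\le\theta$.

To prove this, take $\tau$ dyadic with $\theta/6\le\tau\le\theta/3$, and cut time into intervals of length $3\tau$. An interval contains such a pair if the minimum over its middle third exceeds the values at both of its ends. For Brownian motion, these events are independent and have a fixed positive probability. The Borel–Cantelli lemma gives the claim for Brownian motion on bounded time intervals. It passes to $\mathbf e$, which is a rescaled excursion of Brownian motion.

Given $s_0\in\mathbb T$, choose such a pair near $s_0$. By (5.7), (5.8) and the invariance of $\hat d$ under rotations,
$$\hat d\big(\sigma(s_0),\ \sigma(s_0)+t-s\big)\le D_Z(s_0,t)+D_Z(s,s_0)\le C\,\theta^{(1-\eta)(1/4-\eta)}.$$
The remainder $\theta-(t-s)$ is at most $5\theta/6$. Repeat with the remainder and sum the geometric series. This gives $\hat d(\xi,\xi+\theta)\le C'\theta^{(1-\eta)(1/4-\eta)}$ for all $\xi$. Together with (5.7), it proves the Hölder bound. ∎

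### 5.9 Proof of Theorem 2(2) and 2(3)

**Dimension.** Theorem 3 gives $\dim\mathbf H\le8$, and $\hat\mu(B(\xi,r))\ge r^{8+o(1)}$ at every point.

For the converse, fix $p<4/3$. In the coupling of Section 5.7 for general triangulations, arrange also that the measures $\nu_n$ of Proposition 3.3 have bounded mass. Let $\nu$ be a subsequential weak limit.

Let $\Gamma$ be a loop through $x$ with $|\Gamma|<r$. Approximate it by closed walks of length less than $r$, and apply Proposition 3.3 to each cycle in (5.2). By Lemma 5.3,
$$\|A(\Gamma)\|\le r^p\,\nu(B(x,2r))^{2/3}.$$
If $\pi(\xi)=x$, two points of $B(\xi,r/3)$ in the same fibre differ by $A(\Gamma)$ for such a loop. Hence
$$\hat\mu(B(\xi,r/3))\le2\,\mu(B(x,r))\ r^p\,\nu(B(x,2r))^{2/3}.\tag{5.9}$$

By Fubini's theorem and (B3), $\int\nu(B(x,r))\,\mu(dx)\le Cr^{4-\eta}$ for every $\eta>0$. The Borel–Cantelli lemma along dyadic radii gives $\nu(B(x,r))\le r^{4-o(1)}$ for $\mu$-almost every $x$. The right side of (5.9) is then at most $r^{4+p+8/3-o(1)}$.

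Letting $p\uparrow4/3$, we obtain $\hat\mu(B(\xi,r))\le r^{8-o(1)}$ for almost every $\xi$. As $\hat\mu$ has full support, the mass distribution principle gives dimension 8 for every non-empty open set.

**No squares.** Let $c$ be a Lipschitz path in $\mathbf H$. Write $c(t)$ as the transport of $c(0)$ along $\pi\circ c$, rotated by $\theta(t)$. By (5.3), $\|\theta(t)-\theta(t')\|\le C|t-t'|^{5/4}$, so $\theta$ vanishes. Thus $c$ and $\pi\circ c$ have the same length.

Suppose that $f:[0,1]^2\to\mathbf H$ is bi-Lipschitz, and let $g=\pi\circ f$. By Kirchheim's theorem [Ki], at almost every $z$ there is a seminorm $N_z$ such that
$$d(g(y),g(y'))=N_z(y-y')+o(|y-z|+|y'-z|).$$
By the previous paragraph, $g$ shrinks the lengths of segments by at most a fixed factor. Applying Fubini's theorem in each rational direction shows that $N_z$ is a norm for almost every $z$. So there is a small square $Q$ whose opposite sides have disjoint images under $g$.

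On the other hand, $g(Q)$ is $\mu$-null by (B3). It therefore has empty interior in the 2-sphere $\mathbf S$, and its topological dimension is at most 1. In such a space, two pairs of disjoint closed sets can be separated by two disjoint closed sets [HW, Chapter III]. The preimages of these would be two disjoint closed subsets of $Q$, each separating a pair of opposite sides. This is impossible [HW, Chapter IV].

Finally, a product of two non-trivial length spaces that is bi-Lipschitz to an open subset of $\mathbf H$ is locally compact. It therefore contains a product of two geodesic segments, which is a square. ∎
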